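\documentclass{moriond}
\usepackage{amssymb}
\usepackage{mathtools}
\newcommand{\Photo}{}

\begin{document}
\vspace*{4cm}
\title{A Mass Ceiling for Heavy Sterile Neutrinos in Neutrinoless Double Beta Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}

\maketitle\abstract{We bound the contribution of heavy sterile neutrinos to neutrinoless double beta decay by the one-loop neutrino mass they induce, for any number of singlets with arbitrary masses and phases. The familiar limit of about 10~GeV on an untuned signal is not general: a radiatively stable chain of four singlets raises the attainable mass by a factor of about 1.8. The gain cannot be much larger. Unless different loop momenta cancel, a signal at $10^{28}$~yr requires a sterile state below 94~GeV, or below 74~GeV for mixing compatible with electroweak precision data. The bound depends logarithmically on the mixing, and we prove that this dependence is optimal. It also implies a minimal mixing for direct searches below the $Z$ mass.}

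\section{Introduction}
Gauge-singlet fermions can be added to the Standard Model (SM) in any number. Their Majorana masses break lepton number, and their mixing with the active neutrinos transmits this breaking to neutrinoless double beta ($0\nu\beta\beta$) decay. With $n$ singlets there are $3+n$ mass eigenstates. We write $m_a$ for their tree-level masses and $V_a$ for their mixing with $\nu_e$. Gauge invariance forbids an active Majorana mass, which gives the exact \emph{seesaw relation}
\begin{align}
\label{eq:seesaw}
  \sum_a V_a^2\, m_a = 0 .
\end{align}
Sterile states far above the nuclear momentum scale act through one contact coefficient $C$. In the normalization of Bolton, Deppisch and Dev~\cite{BDD22,BDD19} for $^{76}$Ge,
\begin{align}
\label{eq:halflife}
  \frac{10^{28}~\text{yr}}{T_{1/2}^{0\nu}} \approx
  \left(\frac{|C|}{10^{-9}~\text{GeV}^{-1}}\right)^2,
  \qquad C = \sum_\text{sterile}\frac{V_a^2}{m_a}.
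\end{align}
An effective light neutrino mass of 15~meV would give the same half-life of $10^{28}$~yr, the goal of LEGEND-1000.

A sizeable $C$ is compatible with vanishing active masses at tree level. The two-singlet texture that achieves this is well known~\cite{LPW,DP} and has recently been revisited~\cite{Han}. At one loop, however, the active masses return, because their protection generally requires approximate lepton number conservation~\cite{KS,MPW}. Mitra, Senjanovi\'c and Vissani~\cite{MSV} estimated on this basis that an observable signal without fine-tuning needs sterile masses below about 10~GeV. Detailed two-singlet studies found limits of this size or lower~\cite{LPW,LMP,BDD19}. Ref.~\cite{LPW} expected its conclusions to extend to more singlets, and Ref.~\cite{BDD22} uses the 10~GeV scale in comparing $0\nu\beta\beta$ decay with direct searches. We know of no bound that has been proved for arbitrary $n$.

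Here we derive such a bound. Both $C$ and the one-loop mass are functionals of the \emph{lepton number violating propagator} of $\nu_e$, whose analyticity limits how fast it can fall with momentum. Two singlets do not exhaust this freedom. We construct models that do better, determine the optimal behaviour at large mixing, and translate the result into a target for direct searches.

\section{General Constraints and Attainable Signals}
Table~\ref{tab:summary} collects the numerical results. They depend on the total sterile mixing $\theta^2=\sum_\text{sterile}|V_a|^2$ and on a measure $\epsilon$ of the one-loop mass, defined below. We use two benchmarks: $\epsilon\le 50$~meV is the atmospheric mass scale, and $\epsilon\le15$~meV means that heavy exchange at the LEGEND-1000 sensitivity dominates over the induced light mass.

\begin{table}[t!]
\centering
\caption{Mass of the lightest sterile state for $|C|\ge10^{-9}~\text{GeV}^{-1}$. The first two rows have massless active neutrinos at tree level. The last three allow tree-level active masses up to 0.1~eV.}
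\label{tab:summary}
\vspace{2mm}
\begin{tabular}{l|cc}
\hline
 & $\epsilon\le50$~meV & $\epsilon\le15$~meV \\
\hline
Two singlets, any mixing & $<14.2$~GeV & $<10$~GeV \\
Four-singlet chain, $\theta^2<6\times10^{-6}$ (attained) & 25~GeV & 18.5~GeV \\
\hline
Any $n$, $\theta^2\le10^{-5}$ & $<53$~GeV & $<40$~GeV \\
Any $n$, $\theta^2\le3\times10^{-3}$ & $<74$~GeV & $<56$~GeV \\
Any $n$, unitarity only & $<94$~GeV & $<71$~GeV \\
\hline
\end{tabular}
\end{table}

\subsection{Radiative Neutrino Mass}
Up to complex conjugation, the one-loop Majorana mass of $\nu_e$ is~\cite{Pilaftsis,GL,LMP}
\begin{align}
\label{eq:loop}
  \delta m = \sum_a V_a^2 m_a\,\kappa(m_a), \qquad
  \kappa(m) = \frac{m^2}{4\Lambda^2}
  \left[3I\Big(\frac{m^2}{m_Z^2}\Big)+I\Big(\frac{m^2}{m_H^2}\Big)\right],
\end{align}
where $I(z)=\ln z/(z-1)$, $\Lambda^2=8\pi^2v^2=2.39\times10^6~\text{GeV}^2$ and $v=174$~GeV. We introduce the propagator at Euclidean momentum and a positive kernel,
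\begin{align}
  \Pi(Q^2)=\sum_a\frac{V_a^2m_a}{Q^2+m_a^2},\qquad
  K(Q^2)=\frac34\,\frac{m_Z^2}{Q^2+m_Z^2}+\frac14\,\frac{m_H^2}{Q^2+m_H^2}.
\end{align}
Direct integration gives $\Lambda^2\kappa(m)=\int_0^\infty dQ^2\,K\,m^2/(Q^2+m^2)$. Eq.~\eqref{eq:seesaw} gives
\begin{align}
\label{eq:running}
  -Q^2\,\Pi(Q^2)=\sum_a V_a^2m_a\,\frac{m_a^2}{Q^2+m_a^2},
\end{align}
so $\delta m$ is an integral over this momentum-dependent mass. (Such masses have been discussed for $0\nu\beta\beta$ decay in radiative models~\cite{RX}.) We define $\epsilon$ by adding all momentum shells in magnitude:
\begin{align}
\label{eq:eps}
  \delta m=-\frac{1}{\Lambda^2}\int_0^\infty dQ^2\,K\,Q^2\,\Pi,
  \qquad
  \epsilon=\frac{1}{\Lambda^2}\int_0^\infty dQ^2\,K\,Q^2\,|\Pi|\;\ge\;|\delta m|.
\end{align}
We call a model \emph{untuned} if neither $\epsilon$ nor the tree-level active masses exceed the observed neutrino mass scale.

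Some such criterion is unavoidable. The functions $1$, $\kappa(m)$ and $1/m^2$ are linearly independent on every interval, so three sterile states at any scale can be adjusted to cancel the tree-level and one-loop masses while keeping $C\ne0$. Our criterion is mild. It does not penalize the cancellations within quasi-Dirac pairs, and $\epsilon=|\delta m|$ whenever $\Pi$ has a fixed sign. Sec.~\ref{sec:chain} shows that this holds in all real models with a single Majorana mass term. For those models our bounds constrain the actual one-loop mass.

Three properties of the kernel will be needed. First, $Q^2K(Q^2)$ is increasing. Second, by convexity,
\begin{align}
\label{eq:K}
  \frac{1}{1+Q^2/m_*^2}\le K(Q^2)\le1,\qquad
  m_*=\Big(\frac{3}{4m_Z^2}+\frac{1}{4m_H^2}\Big)^{-1/2}=97~\text{GeV}.
\end{align}
Third, $\kappa(m)$ is increasing, with $\kappa(m_*)=4.0\times10^{-3}<1/240$.

For two singlets and massless active neutrinos, Eq.~\eqref{eq:seesaw} forces $\Pi=C\prod_{a=1}^2m_a^2/(Q^2+m_a^2)$. If $M$ is the lower mass and $\beta=M^2/m_*^2$, Eq.~\eqref{eq:K} gives
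\begin{align}
\label{eq:pair}
  |\delta m|=\epsilon\ge\frac{|C|M^4}{\Lambda^2}\,
  \frac{\ln(1/\beta)-1+\beta}{(1-\beta)^2}.
\end{align}
For $|C|=10^{-9}~\text{GeV}^{-1}$ the right-hand side is 15.2~meV at $M=10$~GeV and 50.9~meV at 14.2~GeV. This is the first row of Table~\ref{tab:summary}, and it reproduces the known limit.

\subsection{Bound for Arbitrary Sterile Spectra}
Choose a scale $M\le m_*$ and split the spectrum there,
\begin{align}
  \Pi_M(Q^2)=\sum_{m_a\ge M}\frac{V_a^2m_a}{Q^2+m_a^2},\qquad
  \theta_M^2=\sum_{m_a\ge M}|V_a|^2,\qquad
  S=\sum_{m_a<M}|V_a|^2m_a .
\end{align}
The sum $S$ includes the active neutrinos. If all sterile states lie above $M$, then $\Pi_M(0)=C$, $\theta_M=\theta$, and $S$ is at most the largest active mass.

\smallskip\noindent\textbf{Main bound.} \emph{For every finite spectrum obeying Eq.~\eqref{eq:seesaw}, every real $p>1$ and every $Q^2\ge0$,}
\begin{align}
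\label{eq:main}
  |\Pi_M(Q^2)|\le\frac{S}{M^2}
  +A_p\left[\frac{\Lambda^2(\epsilon+S/240)}{M^4}\right]^{1-1/p}
      \left[\frac{\theta_M^2+S/M}{M}\right]^{1/p},
\end{align}
\emph{where, with $\alpha=\pi/(2p)$ and $\alpha'=\pi/2-\alpha$,}
\begin{align}
\label{eq:Ap}
  A_p^{\,p}=\frac{67}{\alpha\,\sin^4 2\alpha\;(32\,\alpha'\sin^4\alpha)^{p-1}} .
\end{align}
\emph{In particular $A_4<6$, $A_6<16.2$ and $A_7<25$.}
\smallskip

The constants do not depend on $n$, and no expansion in the mixing or in mass splittings is made. The last three rows of Table~\ref{tab:summary} follow by taking $p=4$, 6 and 7, respectively, and $S\le0.1$~eV. At each listed mass the right-hand side of Eq.~\eqref{eq:main} is below $10^{-9}~\text{GeV}^{-1}$, so some sterile state must be lighter. The value $\theta^2=3\times10^{-3}$ represents the limit from electroweak precision data~\cite{Blennow}. For example, $p=6$ with negligible $S$ reads
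\begin{align}
  |C|\lesssim10^{-9}~\text{GeV}^{-1}
  \left(\frac{\epsilon}{50~\text{meV}}\right)^{5/6}
  \left(\frac{\theta^2}{3\times10^{-3}}\right)^{1/6}
  \left(\frac{73~\text{GeV}}{M}\right)^{7/2}.
\end{align}

We take Eq.~\eqref{eq:halflife} as the nuclear input and do not include refinements such as QCD running~\cite{Dekens}. Since Eq.~\eqref{eq:main} holds at all $Q^2$, any refinement that replaces $C$ by an average $\int dQ^2\,\varpi(Q^2)\,\Pi_M(Q^2)$ obeys the same bound multiplied by $\int dQ^2\,|\varpi|$.

\subsection{Derivation of the Bound}
The argument is a version of the classical two-constants method of potential theory~\cite{Ransford}. The loop controls $\Pi$ at spacelike momenta and the mixing controls it at timelike momenta.

\smallskip\noindent\textbf{Reduction.}
Move every state with $m_a<M$ to the mass $M$, keeping $V_a^2m_a$ fixed. This preserves Eq.~\eqref{eq:seesaw}, and we will not use unitarity. Eq.~\eqref{eq:running} changes by at most $SM^2/(Q^2+M^2)$, so $\epsilon$ grows by at most $S\kappa(M)\le S/240$. The new propagator differs from $\Pi_M$ by at most $S/M^2$, and the new total mixing is at most $\theta_M^2+S/M$. It therefore suffices to treat spectra lying entirely above $M$.

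It also suffices to treat $Q^2=0$. For $q>0$, the function $\Pi(q+Q^2)$ belongs to a spectrum with masses $m_a'=(m_a^2+q)^{1/2}$ and mixings $V_a'^2=V_a^2m_a/m_a'$. This spectrum obeys Eq.~\eqref{eq:seesaw} and has smaller total mixing. Its $\epsilon$ is no larger, because $Q^2K(Q^2)$ is increasing.

Now let $x=Q^2/M^2$ and $s_a=m_a^2/M^2\ge1$. Using Eq.~\eqref{eq:K} and $M\le m_*$,
\begin{align}
\label{eq:fE}
  f(x)\equiv M\,\Pi=\sum_a\frac{V_a^2\sqrt{s_a}}{x+s_a},\qquad
  E\equiv\frac{\Lambda^2\epsilon}{M^3}=\int_0^\infty K\,x\,|f|\,dx
  \ge\int_0^\infty\frac{x\,|f|}{1+x}\,dx .
\end{align}
We must show that $|f(0)|^p\le A_p^pE^{p-1}\theta^2$, and we may assume $f(0)\ne0$.

\smallskip\noindent\textbf{Mean value inequality.}
For $0<\psi<\pi/2$ set
\begin{align}
  x(\psi)=\frac{\sin^2\alpha}{\sin^2\psi-\sin^2\alpha}.
\end{align}
The range $\psi<\alpha$ covers $x<-1$, and the range $\psi>\alpha$ covers $x>\tan^2\alpha$. In the variable $\xi=1/x$ we have $f=f(0)\prod_j(\xi-\zeta_j)/(\xi-\xi_j)$. All poles $\xi_j=-1/s_j$ lie in the interval $[-1,\cot^2\alpha]$ traced out by $\xi(\psi)$. For any complex $z$,
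\begin{align}
\label{eq:arcsine}
  \int_0^{\pi/2}\ln\big|4(\sin^2\psi-z)\big|\,d\psi\ge0,
\end{align}
with equality for $z\in[0,1]$. This is Jensen's formula for a quadratic in $e^{2i\psi}$ whose roots have product one. Applying it to each zero and pole gives
\begin{align}
\label{eq:mean}
  \frac\pi2\ln|f(0)|\le\int_0^\alpha\ln|f|\,d\psi+\int_\alpha^{\pi/2}\ln|f|\,d\psi .
\end{align}

\smallskip\noindent\textbf{Spacelike part.}
Since $x\,|dx|/(1+x)=W\,d\psi$ with $W=2x^2\cot\psi$, concavity of the logarithm and Eq.~\eqref{eq:fE} give
\begin{align}
  \int_\alpha^{\pi/2}\ln|f|\,d\psi\le\alpha'\ln\frac{E}{\alpha'}-\int_\alpha^{\pi/2}\ln W\,d\psi .
\end{align}
The factorization $\sin^2\alpha-\sin^2\psi=\sin(\alpha-\psi)\sin(\alpha+\psi)$ implies
\begin{align}
\label{eq:logsine}
  \int_0^\alpha\ln\big[4(\sin^2\alpha-\sin^2\psi)\big]\,d\psi=\int_0^{2\alpha}\ln(2\sin t)\,dt .
\end{align}
Together with the equality case of Eq.~\eqref{eq:arcsine} and $\int_0^{\pi/2}\ln\cot\psi\,d\psi=0$, this yields
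\begin{align}
  \int_\alpha^{\pi/2}\ln W\,d\psi
  =\alpha'\ln(32\sin^4\alpha)+2\int_0^{2\alpha}\ln(2\sin t)\,dt-\int_0^\alpha\ln\cot\psi\,d\psi .
\end{align}
We insert $\sin t\ge t\sin(2\alpha)/(2\alpha)$ and $\cot\psi\le1/\psi$ to obtain
\begin{align}
\label{eq:space}
  \int_\alpha^{\pi/2}\ln|f|\,d\psi\le
  \alpha'\ln\frac{E}{32\,\alpha'\sin^4\alpha}
  +\alpha\ln\frac{e^5}{16\,\alpha\sin^42\alpha}.
\end{align}

\smallskip\noindent\textbf{Timelike part.}
Here $f$ has poles, but its logarithm is bounded on average, independently of their number. Let $g(w)=wf(w^2-1)$ and
\begin{align}
  B(w)=\frac{1}{2\theta^2}\sum_a\frac{\sqrt{s_a}\,w}{w^2+s_a-1}
  \begin{pmatrix}|V_a|^2&V_a^2\\ V_a^{*2}&|V_a|^2\end{pmatrix},
  \qquad D(w)=\det[1+B(w)].
\end{align}
The constant matrices are positive semidefinite, and their coefficients have positive real part for $\mathrm{Re}\,w>0$. The rational function $D$ thus has no zeros or poles in that half-plane, and it tends to one at infinity. Poisson's formula gives
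\begin{align}
\label{eq:poisson}
  \int_{-\pi/2}^{\pi/2}\ln|D(i\tan\phi)|\,d\phi=\pi\ln D(1)\le2\pi\ln\tfrac32 ,
\end{align}
because $B(1)$ is positive semidefinite with trace at most one.

On the imaginary axis, $-iB$ is Hermitian, with equal diagonal entries and off-diagonal entries of modulus $|g|/(2\theta^2)$. Its eigenvalues $b_\pm$ therefore differ by $|g|/\theta^2$, and
\begin{align}
  |D|^2=(1+b_+^2)(1+b_-^2)=(1+b_+b_-)^2+(b_+-b_-)^2\ge\max\big(1,\,|g|^2/\theta^4\big).
\end{align}
As $g$ is odd, Eq.~\eqref{eq:poisson} implies $\int_0^{\pi/2}\ln^+\!\big(|g(i\tan\phi)|/\theta^2\big)\,d\phi\le\pi\ln\frac32$, where $\ln^+=\max(\ln,0)$.

For $\psi<\alpha$ define $\phi$ by $\sin\phi=\sin\psi/\sin\alpha$. Then $x=-1-\tan^2\phi$ and $|f|=|g(i\tan\phi)|\cot\phi$. Since $\psi\le\phi$, we have $d\psi\le\alpha\,d\phi$. Eq.~\eqref{eq:logsine} also gives $\int_0^\alpha\ln\cot\phi\,d\psi=\int_0^\alpha\ln(2\cos\psi)\,d\psi\le\alpha\ln2$. Hence
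\begin{align}
\label{eq:time}
  \int_0^\alpha\ln|f|\,d\psi\le\alpha\ln\big[2\,(3/2)^\pi\,\theta^2\big].
\end{align}

Finally, insert Eqs.~\eqref{eq:space} and \eqref{eq:time} into Eq.~\eqref{eq:mean} and divide by $\alpha$. With $\alpha'/\alpha=p-1$ and $(3/2)^\pi e^5/8=66.3<67$, we obtain $|f(0)|^p\le A_p^pE^{p-1}\theta^2$. This proves Eq.~\eqref{eq:main}.

\subsection{Chains of Singlets}
\label{sec:chain}
We next show that the two-singlet limit can be exceeded without any cancellation. Consider a real mass matrix $\mathcal M=\mathcal M_0+\mu\,\chi\chi^T$. We assume that $\mathcal M_0$ conserves a lepton number $L=\mathrm{diag}(\pm1)$, so that $L\mathcal M_0L=-\mathcal M_0$, and that $\chi$ is a real combination of singlets with definite lepton number. With $R=(\mathcal M-iQ)^{-1}$,
\begin{align}
\label{eq:square}
  \Pi(Q^2)=\mathrm{Re}\,R_{ee}=\pm\mu\,\big|(R\chi)_e\big|^2 ,
\end{align}
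where the sign is independent of $Q$. To see this, note that $LR^*L=-(\mathcal M-iQ-2\mu\chi\chi^T)^{-1}$. The resolvent identity gives $R+LR^*L=2\mu\,R\chi\chi^TLR^*L$, whose $ee$ element is Eq.~\eqref{eq:square}. Thus $\epsilon=|\delta m|$ in all such models.

We now place the Majorana mass at the far end of a chain of $n$ singlets,
\begin{align}
\label{eq:chain}
  -\mathcal L=m_D\,\nu_eN_1+m_0\,N_0N_1+\sum_{j=1}^{n-2}d_j\,N_jN_{j+1}
  +\frac\mu2\,N_{n-1}N_{n-1}+\text{h.c.}
\end{align}
The case $n=2$ is the usual texture~\cite{LPW,DP}. Singlet chains are familiar from clockwork models of small neutrino masses~\cite{HTT,IKV}, and displaced branes have been used to separate $0\nu\beta\beta$ decay from the light masses~\cite{BKPP}. Here the purpose of the chain is to soften the loop.

The zeros in Eq.~\eqref{eq:chain} are stable under renormalization. Only $N_1$ has an interaction, so no one-particle-irreducible loop has another singlet as an external leg. An $N_1N_1$ counterterm must be linear in the singlet masses and invariant under rotations of the other $n-1$ singlets. It is therefore proportional to the $N_1N_1$ entry itself, which vanishes for $n\ge3$.

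One combination of $\nu_e$ and $N_0$ is exactly massless at tree level. The remaining fields have a tridiagonal mass matrix $T$, with off-diagonal entries $d_0=(m_D^2+m_0^2)^{1/2},d_1,\dots,d_{n-2}$ and with $\mu$ as its last and only diagonal entry. The total mixing is $\theta^2=m_D^2/d_0^2$. The corner element of $(T-iQ)^{-1}$ is $\pm d_0\cdots d_{n-2}/\det(T-iQ)$, so Eq.~\eqref{eq:square} gives exactly
\begin{align}
  \Pi(Q^2)=C\prod_{a=1}^n\frac{m_a^2}{Q^2+m_a^2},\qquad
  |C|=\theta^2\,|\mu|\,\frac{(d_0\cdots d_{n-2})^2}{(\det T)^2}.
\end{align}
Let $\bar m=|\det T|^{1/n}$ be the geometric mean of the sterile masses. Using $K\le1$ and $\prod_a(1+Q^2/m_a^2)\ge(1+Q^2/\bar m^2)^n$, we find for $n\ge3$
\begin{align}
\label{eq:chainloop}
  |\delta m|=\epsilon\le\frac{|C|\,\bar m^4}{(n-1)(n-2)\,\Lambda^2}.
\end{align}
The logarithm of Eq.~\eqref{eq:pair} has been replaced by a suppression factor.

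As an example take $n=4$, $d_0=d_2=29$~GeV, $d_1=\mu=5$~GeV and $\theta^2=5.7\times10^{-6}$. In GeV units the characteristic polynomial of $T$ is $\lambda^4-5\lambda^3-1707\lambda^2+4330\lambda+29^4$. Hence $\bar m=29$~GeV and
\begin{align}
  m_a\approx25.1,\ 27.7,\ 30.8,\ 33.1~\text{GeV},\qquad
  |C|=1.01\times10^{-9}~\text{GeV}^{-1},\qquad
  |\delta m|<50~\text{meV}.
\end{align}
By Eq.~\eqref{eq:pair}, two singlets above 25~GeV with the same $C$ would induce more than 330~meV. The total mixing is below the $\mathcal O(10^{-5})$ single-state limits in this mass range~\cite{DELPHI,ATLAS}, although we have not recast those searches. Multiplying all masses and $\theta^2$ by 0.74 leaves $C$ unchanged and gives the 15~meV entry of Table~\ref{tab:summary}.

The chain gives mass to only one active neutrino. Further singlets of similar mass and canonical seesaw mixing can supply the rest. At leading order in the mixing they change $C$ by $\mathcal O(m_\nu/\bar m^2)$ and $\epsilon$ by $\mathcal O(\kappa m_\nu)$, both of which are negligible.

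\subsection{Optimality at Large Mixing}
Fix $M\le m_*$ and consider finite sterile spectra above $M$ that obey Eq.~\eqref{eq:seesaw} with massless active neutrinos and satisfy $\theta^2\le e^\ell M|C|$. The parameter $\ell$ measures how far the mixing may exceed that of a single Majorana state of mass $M$ giving the same rate. Let $\Phi(\ell)$ be the infimum of $\Lambda^2\epsilon/(M^4|C|)=E/|f(0)|$ over these spectra. Let $\Phi_+(\ell)$ be the infimum over those with $\Pi\ge0$, for which $\epsilon=|\delta m|$.

These definitions are invariant under a common rescaling of the $V_a$. Once $\theta^2<1$, each spectrum is realized by a seesaw matrix $U\,\mathrm{diag}(0,m_a)\,U^T$, where $U$ is any unitary matrix with first row $(\sqrt{1-\theta^2},V_a)$.

\smallskip\noindent\textbf{Optimal growth.} \emph{As $\ell\to\infty$,}
\begin{align}
\label{eq:optimal}
  \frac{256\pi^5}{e^4}\,\frac{1+o(1)}{\ell^4}\le\Phi(\ell)\le\Phi_+(\ell)\le\frac{32\pi^4}{(\ell-2)^4},
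  \qquad\text{\emph{and}}\qquad
  \ell^4\,\Phi_+(\ell)\to32\pi^4 .
\end{align}
\emph{The upper bound holds for every $\ell>2$.}
\smallskip

The ratio of the decay amplitude to the loop mass can therefore grow like $\ell^4$, and no faster. In particular, no bound of the form $|C|\le\text{const}\times\Lambda^2\epsilon/M^4$ holds for all $n$. The two constants in Eq.~\eqref{eq:optimal} differ by $e^4/(8\pi)=2.17$, so Eq.~\eqref{eq:main} is asymptotically optimal to within 22\% in mass.

The lower bound on $\Phi$ is Eq.~\eqref{eq:main} with $p=\ell/4$. For the other statements we set $x=\sinh^2u$ and $s_a=\cosh^2t_a$. Then
\begin{gather}
\label{eq:H}
  H(u)\equiv\cosh u\;f(\sinh^2u)
  =\frac12\sum_aV_a^2\big[\mathrm{sech}(u-t_a)+\mathrm{sech}(u+t_a)\big],\\
  E=2\int_0^\infty K\sinh^3u\;|H(u)|\,du .
\end{gather}
We will use that the Fourier transform of $\mathrm{sech}\,u$ is $\pi\,\mathrm{sech}(\pi\omega/2)$.

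\smallskip\noindent\textbf{Construction.}
The Bessel function $J_2$ provides an even entire function $F(y)=[32J_2(y/2)/y^2]^2$, which is non-negative for real $y$. It obeys $F(0)=1$, $|F(y)|\le e^{|\mathrm{Im}\,y|}$ and $\int_0^\infty y^3F\,dy=256$. Choose $H(u)=F(\tau u)\,e^{-u^2}$ with $\tau=2(\ell-2)/\pi$. Since $K\le1$ and $\sinh^3u\le u^3e^{u^2/2}$, we have $E\le512/\tau^4=32\pi^4/(\ell-2)^4$.

Fourier transformation shows that $H(u)=\int\rho(t)\,\mathrm{sech}(u-t)\,dt$, with the even density $\rho(t)=\mathrm{Re}\,H(t+i\pi/2)/\pi$. This is a continuous spectrum with masses $s=\cosh^2t$ and total mixing
\begin{align}
  \int|\rho|\,dt\le\pi^{-1/2}\,e^{\pi^2/4}\,e^{\pi\tau/2}<0.91\,e^\ell .
\end{align}
Because $xf(x)\to0$ at infinity, it obeys the seesaw relation $\int\rho\sqrt s\,dt=0$.

To pass to finitely many states, write $f=\int\rho\sqrt s\,[(x+s)^{-1}-(x+1)^{-1}]\,dt$. After multiplication by $(1+x)^2$, the integrand is bounded by $|\rho|s^{3/2}$ and is locally equicontinuous in $t$, uniformly in $x\ge0$. Finite Riemann sums therefore approximate $f$ to within $\eta/(1+x)^2$ for any $\eta>0$. Each sum obeys Eq.~\eqref{eq:seesaw} exactly, and the total mixing converges to $\int|\rho|\,dt$. Adding the two-state term $2\eta/[(1+x)(2+x)]$ restores $f\ge0$ and preserves Eq.~\eqref{eq:seesaw}. Both $E$ and $f(0)$ change by $\mathcal O(\eta)$, so $\eta\to0$ proves the upper bound.

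\smallskip\noindent\textbf{Converse for fixed sign.}
Take a sequence of admissible spectra with $H\ge0$, $H(0)=1$, $\ell\to\infty$ and $\ell^4E$ bounded. Fix $\eta>0$ and now let $\tau=2(1+\eta)\ell/\pi$. By Eq.~\eqref{eq:H}, the Fourier transform of $H$ is bounded by $2\pi e^{\ell-\pi|\omega|/2}$. Discarding the modes with $|\omega|>\tau$ changes $H$ by at most $(4/\pi)e^{-\eta\ell}$. What remains, as a function of $y=\tau u$, is an even entire function $F_\ell$ of exponential type at most one, real and bounded on the real axis. Moreover, $K\ge1/\cosh^2u$ gives
\begin{align}
\label{eq:fatou}
  \tau^4E\ge2\int_0^\infty\big[\tau\tanh(y/\tau)\big]^3H(y/\tau)\,dy .
\end{align}

Let $N_\ell$ be the supremum of $|F_\ell|$ on the real axis. Bernstein's inequality~\cite{Boas} states that $|F_\ell'|\le N_\ell$ there. Hence $|F_\ell|\ge N_\ell/4$ on some interval of length $1/4$ inside $y\ge1/4$. The bracket in Eq.~\eqref{eq:fatou} is at least $\tanh(1/4)$ on this interval when $\tau\ge1$, so the $N_\ell$ are bounded. Since $|F_\ell(y)|\le N_\ell\,e^{|\mathrm{Im}\,y|}$, a subsequence converges locally uniformly. Its limit $F$ is even, entire, of type at most one and non-negative on the real axis, with $F(0)=1$. Fatou's lemma gives $\liminf\tau^4E\ge2\int_0^\infty y^3F\,dy$ along this subsequence.

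By the Paley--Wiener theorem, $F(|y|)$ on $\mathbb R^4$ is the Fourier transform of a continuous positive definite function $\varphi$ supported in the unit ball. The solution of Tur\'an's problem for the ball~\cite{Siegel,Gorbachev,KR} states that such a function on $\mathbb R^d$ obeys $\int\varphi\le2^{-d}\,\mathrm{vol}(\text{ball})\,\varphi(0)$. For $d=4$ this means $\int_0^\infty y^3F\,dy\ge256\,F(0)$. Letting $\eta\to0$ gives $\liminf\ell^4\Phi_+\ge32\pi^4$, which completes the proof of Eq.~\eqref{eq:optimal}.

\subsection{Consequences for Direct Searches}
A light sterile state is of little use experimentally if its mixing is arbitrarily small. Eq.~\eqref{eq:main} excludes this possibility. Suppose that $|C|\ge10^{-9}~\text{GeV}^{-1}$, $\epsilon\le50$~meV and $\theta^2\le3\times10^{-3}$, with tree-level active masses below 0.1~eV. Take $M=m_Z$ and $p=6$. If $S\le10$~eV, Eq.~\eqref{eq:main} limits the states above $m_Z$ to $|\Pi_M(0)|<8\times10^{-10}~\text{GeV}^{-1}$, and the lighter ones must supply the remainder. The sterile states below $m_Z$ therefore satisfy
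\begin{align}
  \sum_{m_a<m_Z}|V_a|^2\,m_a>9.9~\text{eV}
  \qquad\text{or}\qquad
  \sum_{m_a<m_Z}\frac{|V_a|^2}{m_a}>2\times10^{-10}~\text{GeV}^{-1}.
\end{align}
The first alternative lies a factor of 200 above the canonical seesaw line $|V|^2m=0.05$~eV. If all sterile masses exceed 1~GeV, either alternative implies
\begin{align}
\label{eq:floor}
  \sum_{\substack{\text{sterile}\\ m_a<m_Z}}|V_a|^2>10^{-10}.
\end{align}
Mixings of this order are targeted by displaced-vertex searches at a future $Z$ factory~\cite{FCC}, though not over the whole mass range.

\section{Discussion}
The 10~GeV limit on an untuned heavy neutrino contribution to $0\nu\beta\beta$ decay changes once more singlets are allowed. A four-singlet chain with a stable texture moves the lightest state from 14 to 25~GeV for the same rate and the same limit on the loop mass. Eq.~\eqref{eq:main} caps the gain for every singlet sector: unitarity alone keeps the lightest state below 94~GeV, and electroweak precision data bring it below the $W$ mass. Together with Eq.~\eqref{eq:floor}, this extends the comparison of $0\nu\beta\beta$ decay and direct searches in Refs.~\cite{BDD22,BDD19} from two sterile states to any number.

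The exact ceiling at realistic mixing remains open. Here $\ell$ lies between about 5 and 16, which is not yet the asymptotic regime of Eq.~\eqref{eq:optimal}. For $\theta^2\le10^{-5}$ and $\epsilon\le50$~meV we have located the ceiling only between 25 and 53~GeV. The spectra used to prove optimality are extremal constructions, and we do not claim that a symmetry enforces them. Nuclear uncertainties matter little, since the ceilings in the last three rows of Table~\ref{tab:summary} scale with the required $|C|$ at most as the power $-4/13$.

The results are derived at one loop for singlets whose only interactions are their Yukawa couplings, and the ceilings assume no cancellation in the sense of Eq.~\eqref{eq:eps}. If a short-range signal were observed and direct searches excluded Eq.~\eqref{eq:floor}, it would point to such a cancellation, to sterile states below a GeV, or to new interactions.

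\section*{References}
\begin{thebibliography}{99}
\bibitem{BDD22} P.~D.~Bolton, F.~F.~Deppisch and P.~S.~B.~Dev, \emph{Probes of Heavy Sterile Neutrinos}, arXiv:2206.01140.
\bibitem{BDD19} P.~D.~Bolton, F.~F.~Deppisch and P.~S.~B.~Dev, JHEP {\bf 03}, 170 (2020), arXiv:1912.03058.
\bibitem{LPW} J.~L\'opez-Pav\'on, S.~Pascoli and C.-f.~Wong, Phys. Rev. D {\bf 87}, 093007 (2013), arXiv:1209.5342.
\bibitem{DP} P.~S.~B.~Dev and A.~Pilaftsis, Phys. Rev. D {\bf 86}, 113001 (2012).
\bibitem{Han} T.~Han, A.~Ibarra, S.~Roy and M.~Sabov\'a, arXiv:2608.10062.
\bibitem{KS} J.~Kersten and A.~Yu.~Smirnov, Phys. Rev. D {\bf 76}, 073005 (2007), arXiv:0705.3221.
\bibitem{MPW} K.~Moffat, S.~Pascoli and C.~Weiland, arXiv:1712.07611.
\bibitem{MSV} M.~Mitra, G.~Senjanovi\'c and F.~Vissani, Nucl. Phys. B {\bf 856}, 26 (2012), arXiv:1108.0004.
\bibitem{LMP} J.~L\'opez-Pav\'on, E.~Molinaro and S.~T.~Petcov, JHEP {\bf 11}, 030 (2015), arXiv:1506.05296.
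\bibitem{Pilaftsis} A.~Pilaftsis, Z. Phys. C {\bf 55}, 275 (1992).
\bibitem{GL} W.~Grimus and L.~Lavoura, Phys. Lett. B {\bf 546}, 86 (2002).
\bibitem{RX} W.~Rodejohann and X.-J.~Xu, arXiv:1907.12478.
\bibitem{Blennow} M.~Blennow {\it et al.}, JHEP {\bf 08}, 030 (2023), arXiv:2306.01040.
\bibitem{Dekens} W.~Dekens {\it et al.}, arXiv:2402.07993.
\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{HTT} T.~Hambye, D.~Teresi and M.~H.~G.~Tytgat, arXiv:1612.06411.
\bibitem{IKV} A.~Ibarra, A.~Kushwaha and S.~K.~Vempati, arXiv:1711.02070.
\bibitem{BKPP} G.~Bhattacharyya, H.~V.~Klapdor-Kleingrothaus, H.~P\"as and A.~Pilaftsis, arXiv:hep-ph/0212169.
\bibitem{DELPHI} DELPHI Collaboration, Z. Phys. C {\bf 74}, 57 (1997).
\bibitem{ATLAS} ATLAS Collaboration, Eur. Phys. J. C {\bf 86}, 153 (2026), arXiv:2508.20929.
\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions} (Academic Press, 1954).
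\bibitem{Siegel} C.~L.~Siegel, Acta Math. {\bf 65}, 307 (1935).
\bibitem{Gorbachev} D.~V.~Gorbachev, Math. Notes {\bf 69}, 313 (2001).
\bibitem{KR} M.~N.~Kolountzakis and Sz.~Gy.~R\'ev\'esz, Proc. Amer. Math. Soc. {\bf 131}, 3423 (2003), arXiv:math/0204086.
\bibitem{FCC} A.~Blondel {\it et al.}, Front. Phys. {\bf 10}, 967881 (2022), arXiv:2203.05502.
\end{thebibliography}
\end{document}
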